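\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bdy}{\partial}
\newcommand{\C}{\mathcal C}
\newcommand{\wt}{\widetilde}

\title{Thin position does not minimize\\ the trunk of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a knot in the 3--sphere. Ozawa conjectured that a thin position of $K$ also minimizes the trunk, the largest number of points in which $K$ meets a level sphere. We show that this fails by an arbitrarily large factor. The proof transfers linear ordering problems on weighted planar graphs to knots. It also shows that the width and the trunk of a knot are NP--hard to compute.
\end{abstract}

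\section{Introduction}

All knots in this paper are smooth and lie in $S^3$. Suppose that a knot $K$ is in Morse position, and choose a level sphere between each pair of consecutive critical points. Counting the points of $K$ on these spheres gives a list of numbers. Their sum is the \emph{width} of the position, defined by Gabai \cite{gabai}, and their maximum is its \emph{trunk}, defined by Ozawa \cite{ozawa}. Minimizing over all positions gives invariants $w(K)$ and $\tr(K)$, and a position of least width is called \emph{thin}. If the exterior of $K$ has no essential meridional surface, then thin position is bridge position \cite{thompson} and the trunk is twice the bridge number \cite{ozawa}. For these knots, thin position minimizes the trunk.

Does it do so for every knot? Ozawa \cite{ozawa} conjectured that it does. The corresponding statement for bridge number is false: Blair and Tomova \cite{bt}, using examples proposed by Scharlemann and Thompson \cite{st}, showed that thin position need not have the fewest critical points. Davies and Zupan \cite{dz} then gave several families of probable counterexamples to Ozawa's conjecture. The obstacle to verifying such examples is that one needs a nearly sharp lower bound on the width of every position. As far as we know, the conjecture has remained open. We show that it does not hold even up to a constant factor.

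\begin{thm}\label{t-trunk}
For every $R>0$ there is a knot $K$ such that every thin position of $K$ has trunk greater than $R\cdot\tr(K)$.
\end{thm}

Our lower bound resembles an argument of Sedgwick \cite{sedgwick}. He cuts a manifold along two parallel copies of each surface in a collection, and lets a given Heegaard splitting put the pieces in order. He then bounds the genus from below by adding up what each piece contributes beyond its predecessors. Our pieces are tangles, placed at the vertices of a planar graph. Where Sedgwick orders his pieces by outermost disks, we order ours by the heights at which a level sphere passes between two parallel copies of their bridge spheres. The contributions are measured in the homology of the double branched cover.

The count can be started and stopped at any tangle. It therefore controls how the critical points are distributed, as well as their number. The outcome is the main theorem, Theorem \ref{t-main}, which says that the width and trunk of the knot are governed, up to lower order terms, by the linear orderings of the graph. Since ordering problems are difficult, we also obtain:

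\begin{thm}\label{t-np}
Given a diagram of a knot $K\subset S^3$ and an integer $q$, it is NP--hard to decide whether $w(K)\le q$, and it is NP--hard to decide whether $\tr(K)\le q$.
\end{thm}

Earlier hardness results include those for the genus of a knot in an arbitrary 3--manifold \cite{aht} and for several problems about links \cite{kt}. The closest in method is the theorem of Bachman, Derby-Talbot and Sedgwick on Heegaard genus \cite{bds}, which also assembles blocks along a graph by maps of high distance. Our comparison of level spheres with bridge spheres is a version of Johnson's spanning and splitting argument \cite{johnson}, which was adapted to bridge surfaces by Johnson and Tomova \cite{jt} and builds on \cite{rs,bs}. High distance tangles were used to control width in \cite{bt}.

Our estimates carry error terms and our knots are large. In particular, we do not decide whether the knots proposed in \cite{dz} are themselves counterexamples.

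\section{Preliminaries}

We keep the knot fixed and vary the function. A \emph{position} of $K$ is a Morse function $h\colon S^3\to[0,1]$ with just two critical points, of values $0$ and $1$ and not on $K$, whose restriction to $K$ is Morse with distinct critical values. The words \emph{minimum} and \emph{maximum} will refer to this restriction. For a regular value $t$ put
$$y(t)=\tfrac12\,|h^{-1}(t)\cap K|.$$
The trunk of the position is $\tr(h)=2\max y(t)$, and we write $w(h)$ for its width. The \emph{size} of a minimum is the value of $y$ just above it. The function $y$ steps from $z-1$ to $z$ as often as it steps from $z$ to $z-1$. Hence
\begin{equation}\label{e-width}
w(h)=\sum (4z-2),
\end{equation}
summed over the minima, where $z$ is the size. This is a form of the usual expression for width in terms of thick and thin levels, see \cite{ss}.

A \emph{weighted graph} $G$ is a simple planar graph with $k\ge3$ vertices, together with a positive integer $\omega(e)$ for each edge and a positive integer $N(v)\ge\deg(v)$ for each vertex. Here $\deg(v)$ is the total weight of the edges at $v$. Put $|G|=\sum N(v)$. Note that $G$ has fewer than $3k$ edges.

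Let $\pi=(v_1,\dots,v_k)$ be an ordering of the vertices. The \emph{cut} $c_i$ is the total weight of the edges between $\{v_1,\dots,v_i\}$ and its complement, so $c_0=c_k=0$. Define
\begin{gather*}
m(v_i)=\min(c_{i-1},c_i),\qquad p_i=N(v_i)+m(v_i),\\
\tr(\pi)=2\max_i p_i,\qquad w(\pi)=2\sum_{i=1}^k\,(p_i^2-c_{i-1}^2).
\end{gather*}
We have $\max(c_{i-1},c_i)\le p_i\le 2|G|$. Let $\tr(G)$ and $w(G)$ be the minima over all orderings.

Let $S$ be a sphere meeting $K$ transversely in $2N\ge 8$ \emph{marked points}. A simple closed curve in $S-K$ is \emph{essential} if it has at least two marked points on each side, and \emph{trivial} if it has none on some side. A \emph{spine} of $S$ is a connected graph in $S-K$ whose complementary regions are disks with at most one marked point each. A spine meets every other spine and every essential curve. On the other hand, any finite collection of disjoint inessential curves misses some spine.

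The \emph{curve graph} has a vertex for each isotopy class of essential curves, and an edge for each pair of classes with disjoint representatives. If $S$ is a bridge sphere, its \emph{distance} is the distance in this graph between the boundaries of compressing disks on one side and those on the other. We use the following source of examples.

\begin{thm}[Johnson and Moriah \cite{jm}]\label{t-jm}
Let $N\ge3$. Suppose that a link is given as a $2N$--plat with $r-1$ rows of twist regions, each region having at least three crossings. Then the bridge sphere of the plat has distance $\lceil r/(2(N-2))\rceil$.
\end{thm}

Here the rows alternate between products of powers of $\sigma_2,\sigma_4,\dots,\sigma_{2N-2}$ and products of powers of $\sigma_1,\sigma_3,\dots,\sigma_{2N-1}$.

Given such a plat and $1\le n<N$, remove from $S^3$ a ball that meets the link in the tops of the first $n$ upper bridges. We call the remaining ball $B$, with the part of the link that it contains, an \emph{$(N,n)$--tangle}. The bridge sphere divides $B$ into an \emph{inner} ball with $N$ trivial arcs and an \emph{outer} shell with $2n$ vertical arcs and $N-n$ trivial arcs. Removing a ball creates no compressing disks, so the distance in the tangle is at least the distance in the plat.

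The tangle has a sweepout $f\colon B\to[0,1]$. The set $f^{-1}(0)$ is a star with a leaf on each inner arc. The set $f^{-1}(1)$ is $\bdy B$ together with an edge running to each outer trivial arc. The rest of the tangle is a product, foliated by bridge spheres $S_s=f^{-1}(s)$. For $s$ near $0$ or $1$, a small meridian of an edge lies on $S_s$ and bounds an inner or outer compressing disk, respectively.

\section{Proof of the Main Theorem}\label{s-main}

In this section we state the main theorem and reduce it to two lemmas, which are proved in Sections \ref{s-levels} and \ref{s-count}. Theorems \ref{t-trunk} and \ref{t-np} are deduced from it in Section \ref{s-graphs}.

\begin{thm}\label{t-main}
There is a constant $C$ with the following property. Given a weighted graph $G$ with $k$ vertices and an integer $W\ge1$, one can construct a diagram of a knot $K$, in time polynomial in $|G|$ and $W$, such that:
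\begin{enumerate}
\item for every ordering $\pi$ there is a position $h$ of $K$ with
$$\tr(h)\le W\tr(\pi)+Ck,\qquad w(h)\le W^2w(\pi)+Ck^2|G|W;$$
\item for every position $h$ of $K$ there is an ordering $\pi$ with
$$\tr(h)\ge W\tr(\pi)-Ck,\qquad w(h)\ge W^2w(\pi)-Ck^2|G|W.$$
\end{enumerate}
\end{thm}

It is important that a single ordering serves for both inequalities in (2). We will prove the following unscaled form.

\begin{prop}\label{p-main}
Suppose that $G$ is 2--connected and that $N(v)\ge\max(4,\deg(v)+1)$ for every $v$. One can construct a diagram of a knot $K$, in time polynomial in $|G|$, such that:
\begin{enumerate}
\item for every ordering $\pi$ there is a position $h$ with $\tr(h)=\tr(\pi)$ and $w(h)=w(\pi)$;
\item for every position $h$ there is an ordering $\pi$ with $\tr(h)\ge\tr(\pi)-20k$ and $w(h)\ge w(\pi)-40k|G|$.
\end{enumerate}
\end{prop}

To obtain the theorem, add edges of weight $0$ until $G$ is maximal planar, and hence 2--connected. Replace $\omega(e)$ by $W\omega(e)+1$ and $N(v)$ by $WN(v)+4k$, and apply the proposition. For any ordering, the new values of $c_i$ and $p_i$ are within $7k$ of $Wc_i$ and $Wp_i$. Since $c_i,p_i\le2|G|$ and $k\le|G|$, the errors are as stated.

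For the rest of this section and the next two, $G$ satisfies the hypotheses of Proposition \ref{p-main}.

\medskip
\noindent{\bf Building the knot}\quad
Put $\Omega=8k|G|^2$. This is an upper bound for every $w(\pi)$ and $\tr(\pi)$. Draw $G$ in the plane. Replace each vertex $v$ by an $(N(v),\deg(v))$--tangle $B_v$ of distance greater than $6\Omega+5$, with three or four crossings in each twist region. By Theorem \ref{t-jm}, polynomially many rows suffice. Replace each edge $e$ by a tube containing $2\omega(e)$ parallel strands.

Suppose that the resulting link has more than one component. Since $G$ is connected, some plat meets two components, and so the two strands of some twist region belong to different components. Changing the number of crossings there from three to four, or from four to three, merges them. The distance bound is unaffected. Repeating this gives a knot $K$.

\medskip
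\noindent{\bf The position associated to an ordering}\quad
Given $\pi$, lift the drawing of $G$ so that $v_i$ is at height $i/(k+1)$ and the edges are monotone. If $c_{i-1}\le c_i$, make $v_i$ a small box with all of its edges attached to the top face. The edges from earlier vertices rise past the box and turn down just above it. If $c_{i-1}>c_i$, use the same picture upside down. This is an isotopy of the embedded graph.

The isotopy changes the way each tangle is attached to its tubes by a mapping class of the marked sphere. Every such class is realized by a braid placed along the face of the box, and a braid has no critical points. We therefore get a position of $K$ by putting each plat in its box with a suitable braid.

When $c_{i-1}\le c_i$, the function $y$ rises near $v_i$ from $c_{i-1}$ to $c_{i-1}+N(v_i)=p_i$. It then falls to $c_i$, through the maxima of the plat and of the edges that turn down. The other case is symmetric, and $y$ again rises from $c_{i-1}$ to $p_i$ and falls to $c_i$. So the sizes of the minima are
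\begin{equation}\label{e-model}
c_{i-1}+1,\ c_{i-1}+2,\ \dots,\ p_i\qquad(i=1,\dots,k).
\end{equation}
Together with Equation \ref{e-width}, this proves part (1) of the proposition. Observe that the list (\ref{e-model}) has at most $|G|$ entries.

\medskip
\noindent{\bf Ordering the tangles}\quad
Now let $h$ be any position. If $\tr(h)>\Omega$, then $w(h)>\Omega$ and part (2) holds for every $\pi$. So assume that $\tr(h)\le\Omega$. We may perturb $h$ slightly, as this changes neither trunk nor width.

\begin{lem}\label{l-span}
After a small perturbation of $h$, the following holds for each vertex $v$. There are a value $t_v$ and two distinct spheres $S_v^-,S_v^+$ of the sweepout of $B_v$, with spines $Y_v^-,Y_v^+$, such that $h<t_v$ on $Y_v^-$ and $h>t_v$ on $Y_v^+$.
\end{lem}

\noindent{\it This is proved in Section \ref{s-levels}.}
\medskip

The condition on $t_v$ is open, so we take the $t_v$ to be distinct regular values. Let $\pi=(v_1,\dots,v_k)$ list the vertices by increasing $t_v$. We write $t_i$, $B_i$, $S_i^\pm$ and $Y_i^\pm$ for the objects belonging to $v_i$. Let $M_{ij}$ be the number of maxima between $t_i$ and $t_j$.

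\begin{lem}\label{l-count}
For all $i\le j$,
$$y(t_j)+M_{ij}\ \ge\ p_i+\sum_{l=i+1}^j(p_l-c_{l-1})-10k.$$
\end{lem}

\noindent{\it This is proved in Section \ref{s-count}.}

\medskip
\noindent{\bf Comparing the minima}\quad
Taking $i=j$ gives $y(t_i)\ge p_i-10k$, and hence $\tr(h)\ge\tr(\pi)-20k$.

For the width, fix an integer $z\ge1$ and put $z'=z+10k$. We claim that the number of minima of size at least $z$ is no less than the number of entries of (\ref{e-model}) that are at least $z'$. Call an index $l$ \emph{relevant} if $p_l\ge z'$. Only relevant indices contribute such entries, and each of them has $y(t_l)\ge z$.

Consider a maximal interval $J$ of heights on which $y\ge z$, including the minimum at which it begins and the maximum at which it ends. It contains equally many minima and maxima, and its minima have size at least $z$. Suppose that $J$ contains $t_l$ for some relevant $l$, and let $i$ and $j$ be the first and last such indices. At least $y(t_j)-z+1$ maxima of $J$ lie above $t_j$. So by Lemma \ref{l-count} the number of minima in $J$ is at least
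$$y(t_j)-z+1+M_{ij}\ \ge\ (p_i-z'+1)+\sum_{l=i+1}^j(p_l-c_{l-1}).$$
The right side is no less than the number of entries that are at least $z'$ and come from the indices $i,\dots,j$. Summing over the intervals proves the claim.

It follows that we can assign distinct minima to the entries $z'>10k$ of (\ref{e-model}), so that the entry $z'$ receives a minimum of size at least $z'-10k$. Each remaining entry contributes less than $40k$ to $w(\pi)$. Equation \ref{e-width} now gives $w(h)\ge w(\pi)-40k|G|$. \qed

\section{Intersections between Level Spheres and Bridge Spheres}\label{s-levels}

Here we prove Lemma \ref{l-span}. The method is that of \cite{johnson,jt,bs}. We give the details because our sweepout fills only a tangle, and because we need an explicit bound on the distance. Fix $B=B_v$, with sweepout $f$, spheres $S_s$ and distance $d>6\Omega+5$.

Let $Q$ be a compact orientable surface in general position. We call $s$ \emph{regular} if $Q$ is transverse to $S_s$ and $Q\cap S_s$ misses $K$. At each other value there is a single center, a single saddle, or a single point of $Q\cap K$. For regular $s$, let $\C(s)$ be the set of isotopy classes of essential curves in $Q\cap S_s$. Say that $s$ has \emph{inner type} if the boundary of some inner compressing disk is within distance one of every member of $\C(s)$. Define \emph{outer type} similarly. We use three observations.

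\begin{enumerate}
\item[(a)] If $s$ and $s'$ are separated by one irregular value, the members of $\C(s)\cup\C(s')$ have disjoint representatives. Indeed, the curves before and after are boundary curves of a regular neighborhood of the singular intersection.
\item[(b)] A curve of $Q\cap S_s$ that bounds a disk in $Q-K$ is either trivial or essential in $S_s$, since it has linking number zero with $K$.
\item[(c)] Suppose that an essential curve of $Q\cap S_s$ bounds a disk in $Q-K$. If $Q\subset B$, or if $\bdy B-K$ is incompressible in $S^3-K$, then $s$ has a type.
\end{enumerate}

To see (c), take an innermost such disk. By (b) its interior meets $S_s$ in trivial curves. Disk swaps remove these, and also any curves on $\bdy B$. The result is an inner or outer compressing disk whose boundary belongs to $\C(s)$.

\begin{lem}\label{l-incomp}
Each surface $\bdy B_v-K$ is incompressible in $S^3-K$.
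\end{lem}

\begin{proof}
Otherwise an innermost disk argument gives a compressing disk $Q$ for some $\bdy B_v-K$ that lies either inside $B_v$ or outside all of the balls.

Suppose that it lies outside. Since $G-v$ is connected, the other balls all lie on one side of $Q$ in the complement of $B_v$. Every strand leaving $B_v$ ends on one of these balls. So $\bdy Q$ is trivial, a contradiction.

Suppose that it lies inside. For every regular $s$ the set $\C(s)$ is non-empty. If not, (b) would let us swap $Q$ into the outer shell, where $\bdy B_v-K$ is incompressible. By (c), every regular $s$ has a type. Near $s=0$ the intersection consists of meridians of edges, so the type is inner. Near $s=1$ it consists of meridians of edges and a copy of $\bdy Q$, so the type is outer. Then (a) gives $d\le3$, a contradiction.
\end{proof}

\begin{lem}\label{l-distance}
Let $Q\subset S^3$ be a union of disjoint spheres in general position. Suppose that $s_0<s_1$ have inner and outer type respectively, and that $\C(s)\neq\emptyset$ for all regular $s\in[s_0,s_1]$. Then $d\le3|Q\cap K|+5$.
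\end{lem}

\begin{proof}
Choose regular values $s_0=u_0<\dots<u_r=s_1$, with at most one irregular value between neighbors. Let $u_j$ be the first of outer type, and let $u_i$ be the last of inner type with $i\le j$. If $j\le i+1$ then $d\le3$. Otherwise none of $u_{i+1},\dots,u_{j-1}$ has a type. By (b), (c) and Lemma \ref{l-incomp}, a curve at one of these levels that bounds a disk in $Q-K$ is trivial in its bridge sphere.

These levels cut $Q\cap f^{-1}[u_{i+1},u_{j-1}]$ into disks, annuli, pairs of pants and once-punctured annuli. Call a piece of the last two kinds \emph{good} if none of its boundary curves bounds a disk in $Q-K$. By Euler characteristic, there are at most $|Q\cap K|$ good pieces.

Let $\alpha$ be a class that occurs at one of these levels, but not at $u_{i+1}$ or $u_{j-1}$. We claim that $\alpha$ occurs on the boundary of a good piece. Suppose not, and consider a piece adjacent to a curve of class $\alpha$. It is not a disk. It is not a once-punctured annulus, for then its other boundary curve would be trivial and $\alpha$ would be inessential. So it is an annulus, or it is a pair of pants with one trivial boundary curve that bounds a disk in $Q-K$. After adding this disk in the second case, we have an annulus in $Q$ leading to another curve of class $\alpha$. Continuing from piece to piece, the annuli close up to form a torus. This is impossible, and the claim follows.

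By (a), the union of $\C(u_{i+1}),\dots,\C(u_{j-1})$ spans a connected subgraph of the curve graph. By the claim, a shortest path in it from $\C(u_{i+1})$ to $\C(u_{j-1})$ has at most $3|Q\cap K|$ interior vertices. Its ends are within distance two of the boundaries of an inner and an outer compressing disk.
\end{proof}

We now bring in the position $h$. Define
$$a(s)=\sup_Y\,\min_Y h,\qquad b(s)=\inf_Y\,\max_Y h,$$
where $Y$ ranges over the spines of $S_s$. These functions are continuous on $(0,1)$. Any two spines meet, and spines may avoid the two critical points of $h$, so $0<a(s)\le b(s)<1$.

Perturb $h$ so that it is non-constant on each edge of $f^{-1}(\{0,1\})$, and so that the functions $h|S_s$ form a generic one-parameter family. Then each level of each $h|S_s$ contains at most two marked points and at most two critical points, where a birth--death point counts as two. We do this for all of the tangles at once.

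\begin{lem}\label{l-gap}
For every $s$ we have $a(s)<b(s)$.
\end{lem}

\begin{proof}
Suppose that $a(s)=b(s)=t$. Choose $\eta>0$ so that all critical and marked points of $X=S_s\cap h^{-1}[t-\eta,t+\eta]$ are at level $t$. There is a spine on which $h>t-\eta$ and a spine on which $h<t+\eta$. So the curves of $\bdy X$ are inessential, and a third spine misses them. It meets the first two, and therefore lies in a component $X_0$ of $X$.

By genericity $\chi(X_0)\ge-2$, so $X_0$ has at most four complementary disks. Each of them misses a spine, and so contains at most one marked point. At most two marked points lie in $X_0$. This makes at most six in all, contrary to $N(v)\ge4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-span}]
It suffices to find $s^-$ and $s^+$ with $b(s^-)<a(s^+)$. If there are none, then some $t\in(0,1)$ satisfies $a(s)\le t\le b(s)$ for every $s$.

Choose a point with $h\ne t$ on an edge of $f^{-1}(0)$, and another on an edge of $f^{-1}(1)$. Small meridians at these points give an inner compressing curve on some $S_{s_0}$ and an outer compressing curve on some $S_{s_1}$, where $s_0<s_1$, and both miss $h^{-1}(t)$. Choose $\eta>0$ so small that both curves miss $h^{-1}[t-2\eta,t+2\eta]$, that this interval lies in $(0,1)$, and that $b-a>4\eta$ on $[s_0,s_1]$. The last is possible by Lemma \ref{l-gap}.

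Let $Q=Q_-\cup Q_+$ consist of two regular level spheres, one in $\{t-2\eta<h<t\}$ and one in $\{t<h<t+2\eta\}$, moved slightly into general position. Then $|Q\cap K|\le2\Omega$, and $s_0$ and $s_1$ have inner and outer type.

Let $s\in[s_0,s_1]$ be regular. Either $b(s)>t+2\eta$ or $a(s)<t-2\eta$. In the first case no spine of $S_s$ misses $Q_+$, since a spine above $Q_+$ would give $a(s)>t$ and a spine below it would give $b(s)<t+2\eta$. In the second case no spine misses $Q_-$, for the same reason. Thus $\C(s)\ne\emptyset$. Lemma \ref{l-distance} gives $d\le6\Omega+5$, a contradiction.
\end{proof}

\section{Estimating the Number of Critical Points}\label{s-count}

This section proves Lemma \ref{l-count}, and we keep its notation. A tilde denotes the preimage in the double cover of $S^3$ branched over $K$. Homology, intersection numbers and linking numbers have coefficients in $\mathbb Z/2$. With these coefficients the cover is a homology sphere.

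Let $E_t$ be the preimage of $\{h\le t\}$. When $y(t)\ge1$, its boundary is a connected surface of genus $y(t)-1$. By Alexander duality and the Mayer--Vietoris sequence,
\begin{equation}\label{e-dim}
\dim H_1(E_t)=y(t)-1.
\end{equation}
Passing a minimum attaches a 1--handle to $E_t$, and passing a maximum attaches a 2--handle.

Let $I(t)\subset H_1(E_t)$ be the subspace spanned by the cycles in the graphs $\wt Y_l^-$ with $t_l\le t$. As $t$ increases, $\dim I(t)$ can fall only at a maximum, and then by at most one. Let $I'_l\subset I(t_l)$ be the subspace spanned by the cycles in $\wt Y_1^-,\dots,\wt Y_{l-1}^-$. Then
\begin{equation}\label{e-sum}
\dim I(t_j)+M_{ij}\ \ge\ \dim I'_i+\sum_{l=i}^j\dim\bigl(I(t_l)/I'_l\bigr).
\end{equation}
We estimate the two kinds of term on the right separately.

The complementary regions of a spine lift to disks, so every cycle in $\wt S_l^\pm$ is homologous in that surface to a cycle in $\wt Y_l^\pm$. A cross-section of the tube of an edge $e$ is a disk with $2\omega(e)$ marked points. It lifts to a surface $F_e$ of genus $\omega(e)-1$. The tubes can be extended vertically into the tangles at their ends, as far as any sphere of the sweepout, disjointly from each other and from bridge disks for the outer trivial arcs. So a cycle in $F_e$ can be \emph{pushed} to $\wt Y_l^\pm$ whenever $v_l$ is an end of $e$: move it along the tube to $\wt S_l^\pm$, and then apply a homology in that surface.

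\begin{lem}\label{l-start}
$\dim I'_i\ge c_{i-1}-3k$.
\end{lem}

\begin{proof}
Let $F$ be the union of the surfaces $F_e$ for the edges joining $\{v_1,\dots,v_{i-1}\}$ to its complement. Its total genus $\gamma$ is at least $c_{i-1}-3k$. Choose a subspace $V\subset H_1(F)$ of dimension $2\gamma$ on which the intersection form is non-degenerate, and choose cycles representing a basis.

Pushing these cycles to the graphs $\wt Y_l^-$ at the earlier ends of the edges gives a linear assignment $x\mapsto x^-$ on $V$. Pushing them to the graphs $\wt Y_l^+$ at the later ends gives $x\mapsto x^+$. Then $x^-$ lies in $E_{t_i}$, and $x^+$ lies outside it. The two kinds of push leave $F$ on opposite sides, and their traces are otherwise disjoint. The usual relation between the Seifert form and the intersection form therefore gives
$$\lk(x^-,u^+)+\lk(u^-,x^+)=x\cdot u\qquad(x,u\in V).$$
If $x^-$ and $u^-$ bound in $E_{t_i}$, both linking numbers vanish. So the kernel of the map $V\to I'_i$, $x\mapsto[x^-]$, is isotropic, and the map has rank at least $\gamma$.
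\end{proof}

\begin{lem}\label{l-step}
Let $e_l$ be the number of edges joining $v_l$ to later vertices. Then
$$\dim\bigl(I(t_l)/I'_l\bigr)\ge p_l-c_{l-1}-2e_l-1.$$
\end{lem}

\begin{proof}
We construct 2--chains that miss $\wt B_1,\dots,\wt B_{l-1}$ and have boundary in $\wt Y_l^+\cup\dots\cup\wt Y_k^+$. The boundary of such a chain lies outside $E_{t_l}$. So intersection with the chain is a linear functional on $H_1(E_{t_l})$, and this functional vanishes on $I'_l$.

Each chain will cross $\wt S_l^-$ transversely in a cycle. Suppose that these cycles span a subspace of $H_1(\wt S_l^-)$ of dimension $\delta$. The intersection form of $\wt S_l^-$ is non-degenerate, and $\wt Y_l^-$ carries its homology. So the functionals have rank $\delta$ on the cycles of $\wt Y_l^-$, and $\dim(I(t_l)/I'_l)\ge\delta$. Write $N=N(v_l)$ and $n=\deg(v_l)$.

Suppose first that $S_l^-$ lies on the inner side of $S_l^+$. Take disjoint bridge disks for the $N$ arcs inside $S_l^+$, vertical between the two spheres. They lift to disks with boundary in $\wt S_l^+$, and adding 2--chains in $\wt S_l^+$ moves their boundaries into $\wt Y_l^+$. They cross $\wt S_l^-$ in $N$ disjoint curves. Any $N-1$ of these have connected complement, and so are independent. Thus $\delta\ge N-1\ge p_l-c_{l-1}-1$.

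Now suppose that $S_l^-$ lies on the outer side of $S_l^+$. In the same way, the outer bridge disks give $N-n$ chains that cross $\wt S_l^-$ in independent curves. Let $e$ be an edge from $v_l$ to a later vertex $v_j$. For each cycle in $F_e$, the traces of its pushes to $\wt Y_l^+$ and to $\wt Y_j^+$ together form another chain of the required kind. This chain crosses $\wt S_l^-$ in a copy of the cycle, lying in a copy of $F_e$.

These copies of the surfaces $F_e$ are disjoint from each other and from the $N-n$ curves. Each carries a non-degenerate subspace of dimension $2\omega(e)-2$. If $n'$ is the total weight of the edges to later vertices, it follows that
$$\delta\ge N-n+2n'-2e_l=N+c_l-c_{l-1}-2e_l\ge p_l-c_{l-1}-2e_l.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-count}]
Substitute Lemmas \ref{l-start} and \ref{l-step} into Inequality \ref{e-sum}, and bound $\dim I(t_j)$ by Equation \ref{e-dim}. Since $\sum e_l<3k$, the errors add up to at most $3k+6k+k=10k$.
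\end{proof}

\section{Orderings of Weighted Planar Graphs}\label{s-graphs}

It remains to choose the graphs. Apply Theorem \ref{t-main} with $W>2Ck^2|G|$. Since $w(\pi)$ and $\tr(\pi)$ are integers, there are two consequences:
\begin{enumerate}
\item[(i)] $w(G)$ and $\tr(G)$ are the integers nearest to $w(K)/W^2$ and $\tr(K)/W$;
\item[(ii)] if $h$ is thin, the ordering given by Theorem \ref{t-main}(2) satisfies $w(\pi)=w(G)$.
\end{enumerate}

\begin{prop}\label{p-tree}
For every $r\ge2$ there is a weighted tree $G$ with $\tr(G)\le12$, such that every ordering with $w(\pi)=w(G)$ has $\tr(\pi)\ge2r+6$.
\end{prop}

\begin{proof}
Take odd integers $3\le L_1<\dots<L_r$, whose growth will be specified below. Let $P_j$ be a path with a midpoint $x_j$ and two \emph{halves} of $L_j$ vertices each. Join $x_j$ to $x_{j+1}$ for each $j<r$. Give every edge weight $1$ and every vertex weight $4$. If we list the paths one after another, each in its natural order, all cuts are at most $2$. So $\tr(G)\le12$.

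For any ordering, $w(\pi)=\sum(2p_i^2-c_{i-1}^2-c_i^2)$. Call the $i$th term the \emph{cost} of $v_i$. With $m=m(v_i)$ and $\delta=|c_i-c_{i-1}|\le4$, it equals
$$32+16m-2m\delta-\delta^2,$$
which is positive. Call a vertex \emph{ordinary} if it is neither an end nor the midpoint of its path. An ordinary vertex has $\delta\le2$, so its cost is at least
$$\phi(m)=28+12m,$$
with equality when it precedes both of its neighbors or follows both.

We first describe an efficient ordering $\pi_0$. If a half has vertices $u_1,\dots,u_L$, starting from the end of the path, list it as $u_1,u_3,u_2,u_5,u_4,\dots,u_L,u_{L-1}$. List in this way one half of each of $P_r,\dots,P_1$, then list $x_1,\dots,x_r$, and then list the remaining halves in the mirror image order. Every ordinary vertex of $P_j$ has $\delta=2$ and $m=r-j+1$. The other $3r$ vertices have $m\le r+1$. Therefore
\begin{equation}\label{e-nested}
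w(\pi_0)\le\sum_{j=1}^r(2L_j-2)\,\phi(r-j+1)+3r(16r+48).
\end{equation}

Now let $\pi$ be any ordering. Say that $P_j$ \emph{surrounds} if all vertices of $P_1,\dots,P_{j-1}$ lie between the first and last vertices of $P_j$. If every path surrounds, then a vertex of $P_1$ has $m\ge r-1$, and $\tr(\pi)\ge2r+6$. So suppose that some path does not, and let $P_j$ be the one of largest index. We will show that $w(\pi)>w(\pi_0)$.

For $i\ge j$, consider an ordinary vertex of $P_i$ that is not its first or last vertex. Both cuts beside it are crossed by each of $P_i,\dots,P_r$, so it has $m\ge r-i+1$.

After reversing $\pi$ if necessary, some vertex $u$ of $P_1\cup\dots\cup P_{j-1}$ precedes all of $P_j$. Let $A$ be a half of $P_j$ that does not contain the last vertex of $P_j$. Let $v$ be an ordinary vertex of $A$, other than the first vertex of $P_j$ and the last vertex of $A$. If $v$ precedes $x_j$, both cuts beside it are crossed by $P_j$ and also by the route from $u$ to $x_j$. If $v$ follows $x_j$, they are crossed by each of the two subpaths of $P_j$ that start at $x_j$. In either case $m(v)\ge r-j+2$. There are at least $L_j-3$ such vertices, so
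$$w(\pi)\ge\sum_{i=j}^r(2L_i-4)\,\phi(r-i+1)+12(L_j-3).$$
Subtracting Inequality \ref{e-nested} gives
$$w(\pi)-w(\pi_0)\ge12L_j-C_r\,(1+L_1+\dots+L_{j-1}),$$
where $C_r$ depends only on $r$. Choose $L_2,\dots,L_r$ in turn so that these quantities are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-trunk}]
Choose $r\ge 2$ with $2r+6>12R$, and take $G$ from Proposition \ref{p-tree}. By Theorem \ref{t-main}, $\tr(K)\le12W+Ck$. By (ii), every thin position $h$ has $\tr(h)\ge(2r+6)W-Ck$. For large $W$ the ratio exceeds $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-np}]
For a graph $\Gamma$, let $\kappa$ be the least number of edges whose ends receive the same color in a 2--coloring of the vertices. Deciding whether $\kappa$ is at most a given integer is NP--complete, as this is the simple maximum cut problem \cite{gjs}. We construct weighted graphs, with polynomially bounded weights, for which this question is equivalent to an explicit upper bound on $\tr(G)$ or on $w(G)$. By (i), the theorem follows. The use of heavy edges to force an ordering is in the spirit of \cite{ms}.

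Number the vertices and edges of $\Gamma$ together as $1,\dots,n$. Let $\tau$ be twice the number of edges, and put $r=n(2\tau+3)$. The graph $G$ has a vertex $o$ and vertices $x_j,x_j'$ for $1\le j\le r$, which we call \emph{outer}. Each outer vertex is joined to $o$ by a \emph{heavy} edge of weight $H=2r^2\tau+1$. For each edge $e=uv$ of $\Gamma$, add \emph{light} edges $x_ex_u$ and $x_e'x_v$ of weight $1$. The light edges have total weight $\tau$ and form disjoint stars, so $G$ is planar.

Given an ordering and an outer vertex $v$, let $\rho(v)$ be the number of vertices that lie on the same side of $o$ as $v$ and farther from $o$. Then
$$H\rho(v)\le m(v)\le H\rho(v)+\tau,$$
and $\rho$ takes each value at most twice. Call the ordering \emph{balanced} if $\rho(x_j)=\rho(x_j')=j-1$ for all $j$. In a balanced ordering $x_j$ and $x_j'$ lie on opposite sides of $o$, and these sides may be chosen freely for each $j$.

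Let $\lambda$ be the number of light edges that pass over $o$ in a balanced ordering. An edge $uv$ of $\Gamma$ contributes $1$ to $\lambda$ if $x_u$ and $x_v$ are on the same side. Otherwise it contributes $0$ or $2$, according to the side of $x_e$. So the least value of $\lambda$ is $\kappa$.

\medskip
\noindent{\it Trunk.} Put $N(x_j)=N(x_j')=H(3r-j+1)$ and $N(o)=2rH+\tau$. In an unbalanced ordering, some $x_j$ or $x_j'$ has $\rho\ge j$, and so
$$\max p_i\ge3rH+H>3rH+2\tau.$$
In a balanced ordering, each outer vertex has $p_i\le3rH+\tau$, while $o$ has $p_i=3rH+\tau+\lambda$. Hence $\tr(G)=2(3rH+\tau+\kappa)$.

\medskip
\noindent{\it Width.} Put $\nu(x_j)=\nu(x_j')=r-j+1$, and let $A(\pi)=\sum\nu(v)m(v)$, summed over the outer vertices. We have
$$\sum\nu(v)\rho(v)=\sum_{j=1}^r\ \sum_{i\le j}\bigl(\rho(x_i)+\rho(x_i')\bigr)\ \ge\ \sum_{j=1}^r j(j-1)=:A_0,$$
with equality only for balanced orderings. Since $H>\tau\sum\nu(v)$, every ordering that minimizes $A$ is balanced. In a balanced ordering, an outer vertex of index greater than $n$ has $m=H\rho+\lambda$. Therefore
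$$0\le A(\pi)-HA_0-(r-n)(r-n+1)\lambda\le2nr\tau<(r-n)(r-n+1).$$
So $\kappa$ is the integer part of $(\min A-HA_0)/\bigl((r-n)(r-n+1)\bigr)$.

Finally, let $T=2rH+\tau$ be the total edge weight, and let $D=(2k+5)T^2$, where $k=2r+1$. Put $N(o)=T$, and $N(v)=D\nu(v)$ for the outer vertices. Expanding the squares gives
$$\Bigl|\,w(\pi)-2\sum_vN(v)^2-4DA(\pi)\Bigr|\le4T^2+2kT^2<D.$$
Thus an upper bound on $\min A$, and hence an upper bound on $\kappa$, is equivalent to an explicit upper bound on $w(G)$.
\end{proof}

\end{document}
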